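\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal K[\partial]}
\newcommand{\Q}{\mathcal K(\partial)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Minimal fractions of matrix differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Carpentier, De Sole and Kac proved that a matrix of rational
pseudodifferential operators over a differential field $\K$ can be written in
lowest terms as $AB^{-1}$, that all its other right fractions come from this
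one, and that lowest terms can be recognized by the degree of $B$, by
coprimeness, or by the absence of common solutions. We give a short proof of
this theorem. It needs neither the differential Galois theory of their first
proof nor the matrix greatest common divisors of their second. The starting
point is that a differential operator $p$ of positive order has a non-zero root
in the module $\Q/\R$, namely $p^{-1}$. We also obtain a short proof of the
maximal isotropicity property of skewadjoint minimal fractions.
\end{abstract}

\section{Introduction}

Fix a differential field $\K$. Write $\R$ for its ring of differential
operators and $\Q$ for the skewfield of fractions of this ring. A
\emph{fractional decomposition} of a matrix $H\in M_n(\Q)$ is an expression
$H=AB^{-1}$ with $A,B\in M_n(\R)$ and $B$ non-degenerate. Its size is measured
by the degree $d(B)$ of the Dieudonn\'e determinant of $B$. Extending their
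scalar result \cite{CDSK12}, Carpentier, De Sole and Kac showed in
\cite[Theorem 6.4]{CDSK14} that three requirements on a decomposition are
equivalent:
\begin{enumerate}[$(i)$]
\item no decomposition of $H$ has a denominator of smaller degree;
\item every common right divisor of $A$ and $B$ is invertible in $M_n(\R)$;
\item the system $Au=Bu=0$ has only the zero solution over the linear closure
of $\K$ (equivalently, over every differential field extension of $\K$).
\end{enumerate}
They also showed that such a decomposition exists, and that every other one has
the form $(AD)(BD)^{-1}$ with $D\in M_n(\R)$.

The proof in \cite{CDSK14} first treats a linearly closed field, by induction
on $n$, and then descends to $\K$ through a tower of Picard--Vessiot
extensions. The simplest proof known to us is the later one by the same
authors \cite{CDSK13}, which parallels the classical treatment of polynomial
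matrices \cite[Chapter 6]{Kai80}. It quotes from \cite{MR01} that $M_n(\R)$ is
a principal ideal ring, together with facts on regular elements. It then
cancels a greatest common divisor of $A$ and $B$ and applies the Bezout
identity. That argument works in any principal ideal ring, but it concerns only
coprime fractions. To bring in $(i)$ and $(iii)$ one must still show, by a
normal form, that a non-degenerate matrix which is not invertible has positive
degree and has a non-zero kernel over the linear closure.

In the present paper we bypass these steps by solving $Au=Bu=0$ in the module
$\Q/\R$. For deciding whether a non-zero solution exists, this module is as
good as the linear closure (Lemma \ref{lem:transfer}). Its advantage is that a
non-zero solution is represented by a column $x$ of negative order, defined
over $\K$, such that $Ax$ and $Bx$ are differential. Substituting $Ax$ and $Bx$
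for one column of $A$ and of $B$ lowers $d(B)$. If there is no such $x$, and
$A_1B_1^{-1}$ is another decomposition, then $B^{-1}B_1$ is differential. The
theorem follows from these two remarks. Row reduction is used only for the
inequality $d(B)\geq0$, which makes the minimum in $(i)$ exist.

The Bezout identity comes out as a corollary. In the last section we deduce
from it the maximal isotropicity theorem \cite[Theorem 7.1]{CDSK14}, used in
the theory of Dirac structures, by one multiplication of block matrices.

The ingredients have classical models, and our contribution is to combine them.
The column substitution imitates the proof that a basis of least discriminant
is an integral basis \cite[Chapter 12]{IR90}. It is also a version over $\K$ of
the step in \cite[Theorem 4.4]{CDSK14} which cancels a first order factor built
from a common solution. For constant coefficients, solving systems in series
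modulo polynomials is the basis of Fuhrmann's rational models \cite{Fuh02}.
Lemma \ref{lem:transfer} is an elementary instance of the cogenerator principle
of algebraic systems theory \cite{Obe90}. We quote only the basic properties of
scalar operators and of the Dieudonn\'e determinant, stated at the beginning of
Sections \ref{sec:prelim} and \ref{sec:det}.

\section{Preliminaries on rational pseudodifferential operators}
\label{sec:prelim}

We use two facts from \cite{Ore33}. First, for $a,b\in\R$ with $b\neq0$ one can
write $a=qb+r$ with $q,r\in\R$ and $\ord r<\ord b$, where $\ord0=-\infty$. In
particular, the left ideals of $\R$ are principal. Second, every element of
$\Q$ has the form $ab^{-1}$ with $a,b\in\R$, and
$\ord(ab^{-1})=\ord a-\ord b$ is well defined. Since $ab^{-1}=q+rb^{-1}$, every
element of $\Q$ is a differential operator plus an element of negative order.

Given $h_1,\dots,h_m\in\Q$, choose successively non-zero $b_1,\dots,b_m\in\R$
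with $h_ib_1\cdots b_i\in\R$. Then $b=b_1\cdots b_m$ satisfies $h_ib\in\R$ for
all $i$. Applied to the entries of $H\in M_n(\Q)$, this gives a fractional
decomposition $H=(Hb)(bI)^{-1}$.

\section{The degree of the Dieudonn\'e determinant}
\label{sec:det}

A matrix $X\in M_n(\Q)$ is \emph{non-degenerate} if its Dieudonn\'e determinant
is non-zero, or equivalently if it is invertible over $\Q$. As over any
skewfield, a one-sided inverse suffices. On non-degenerate matrices the degree
$d(X)\in\mathbb Z$ of the determinant satisfies (see \cite{Die43,Art57})
\begin{equation}\label{eq:d}
\begin{aligned}
d(XY)&=d(X)+d(Y),\\
d(X)&=\textstyle\sum_i\ord X_{ii}\quad\text{if $X$ is upper triangular.}
\end{aligned}
\end{equation}
The next lemma is well known (cf.\ \cite[Corollary 3.2(a)]{CDSK14}), and we
recall its proof.

\begin{lemma}\label{lem:positive}
If $B\in M_n(\R)$ is non-degenerate, then $d(B)\geq0$.
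\end{lemma}

\begin{proof}
By \eqref{eq:d}, $d$ vanishes on permutation matrices, which have finite order,
and hence on all matrices $I+qE_{ij}$, $i\neq j$. So elementary row operations
preserve $d$. Euclid's algorithm, performed by such operations on the entries
of the first column, makes all of them zero except the top one. Repeating this
on the remaining rows and columns, we reach a non-degenerate upper triangular
matrix over $\R$. Its degree is non-negative by \eqref{eq:d}.
\end{proof}

\section{Linearly closed modules}

All modules are left $\R$-modules. Every differential field extension of $\K$
is an example. For $A,B\in M_n(\R)$ and a module $V$, a \emph{solution over
$V$} of the system
\begin{equation}\label{eq:system}
Au=Bu=0
\end{equation}
is a column $u\in V^n$ satisfying these equations.

\begin{definition}
A module is \emph{linearly closed} if each $p\in\R$ of positive order
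annihilates some non-zero element of it.
\end{definition}

\begin{example}\label{ex:closed}
(a) The module $\Q/\R$ is linearly closed. Indeed, $p$ annihilates the class of
$p^{-1}$, and this class is non-zero because $\ord p^{-1}<0$.

(b) The linear closure $\bar\K$ of \cite[Section 5]{CDSK14} is an extension of
$\K$ in which every homogeneous linear differential equation of positive order
has a non-zero solution. So it is a linearly closed module. Nothing else about
$\bar\K$ will be used.

(c) An extension of $\K$ which is a linearly closed module can also be written
down directly. For each monic $p\in\R$ of order $m\geq1$, adjoin indeterminates
$u_p,u_p',\dots,u_p^{(m-1)}$, and define the derivative of the last one by the
equation $p(u_p)=0$.
\end{example}

\begin{lemma}\label{lem:transfer}
If \eqref{eq:system} has a non-zero solution over some module, then it has one
over every linearly closed module $V$.
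\end{lemma}

\begin{proof}
Let $N\neq0$ be the module generated by the entries $u_1,\dots,u_n$ of a
non-zero solution, and take the least $k$ such that $u_1,\dots,u_k$ generate
$N$. The quotient of $N$ by the submodule generated by $u_1,\dots,u_{k-1}$ is
non-zero and is generated by $u_k$. It is therefore $\R/J$ for a proper left
ideal $J$, with $u_k$ corresponding to $1$. We have $J\subset\R p$ for some $p$
of positive order: take a generator of $J$, or $p=\partial$ if $J=0$.

Choose $0\neq v\in V$ with $pv=0$. Then $Jv=0$, so there is a homomorphism
$\varphi:N\to\R/J\to V$ with $\varphi(u_k)=v$. The column
$(\varphi(u_i))_{i=1}^n$ is a non-zero solution over $V$.
\end{proof}

\section{Minimal fractional decomposition}

Let $H=AB^{-1}$ be a fractional decomposition, and let $\bar A,\bar B$ denote
$A,B$ acting on $\bar\K^n$. The three conditions of the Introduction read:
\begin{enumerate}[$(i)$]
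\item $d(B)\leq d(B_1)$ for every fractional decomposition $H=A_1B_1^{-1}$;
\item whenever $A=A_1D$ and $B=B_1D$ with $A_1,B_1,D\in M_n(\R)$, we have
$D\in GL_n(\R)$;
\item $\Ker\bar A\cap\Ker\bar B=0$.
\end{enumerate}
By Lemma \ref{lem:transfer}, condition $(iii)$ holds if and only if
\eqref{eq:system} has only the zero solution over every module, and this can be
tested on any one linearly closed module. By Example \ref{ex:closed}(c), we may
thus replace $\bar\K$ in $(iii)$ by ``every differential field extension of
$\K$''. By Example \ref{ex:closed}(a), we may replace it by $\Q/\R$. In other
words, $(iii)$ is equivalent to
\begin{equation}\label{eq:star}
x\in\Q^n,\quad Ax\in\R^n,\quad Bx\in\R^n
\quad\Longrightarrow\quad x\in\R^n .
\end{equation}

\begin{theorem}[{\cite[Theorem 6.4]{CDSK14}}]\label{th:main}
Let $H\in M_n(\Q)$.
\begin{enumerate}[(a)]
\item Some fractional decomposition of $H$ satisfies $(iii)$.
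\item For every fractional decomposition of $H$, conditions $(i)$, $(ii)$ and
$(iii)$ are equivalent. When they hold, the decomposition is called
\emph{minimal}.
\item If $H=AB^{-1}$ is minimal and $H=A_1B_1^{-1}$ is arbitrary, then $A_1=AD$
and $B_1=BD$ for a non-degenerate $D\in M_n(\R)$. If both are minimal, then
$D\in GL_n(\R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For any two decompositions $H=AB^{-1}=A_1B_1^{-1}$, the non-degenerate matrix
$D=B^{-1}B_1\in M_n(\Q)$ satisfies
\begin{equation}\label{eq:D}
AD=A_1,\qquad BD=B_1 .
\end{equation}
We add to the list the condition
\begin{enumerate}
\item[$(iv)$] $B^{-1}B_1\in M_n(\R)$ for every fractional decomposition
$H=A_1B_1^{-1}$,
\end{enumerate}
and prove the four conditions equivalent, using $(iii)$ in the form
\eqref{eq:star}.

\smallskip
$(i)\Rightarrow(iii)$. Suppose that $x$ violates \eqref{eq:star}. After
subtracting an element of $\R^n$, we may assume that $x\neq0$ has all entries
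of negative order. Let $x_k$ be its last non-zero entry, and let $E$ be the
identity matrix with its $k$-th column replaced by $x$. Then $E$ is upper
triangular and non-degenerate, and $d(E)=\ord x_k<0$. The matrices $AE$ and
$BE$ are $A$ and $B$ with the $k$-th column replaced by $Ax$ and $Bx$, so they
lie in $M_n(\R)$. Thus $H=(AE)(BE)^{-1}$ is a fractional decomposition with
$d(BE)<d(B)$, contrary to $(i)$.

\smallskip
$(iii)\Rightarrow(iv)$. By \eqref{eq:D}, we can apply \eqref{eq:star} to each
column of $B^{-1}B_1$.

\smallskip
$(iv)\Rightarrow(ii)$. Let $A=A_1D$ and $B=B_1D$ as in $(ii)$. Since $B$ is
non-degenerate, so are $B_1$ and $D$, and $H=A_1B_1^{-1}$. Hence
$D^{-1}=B^{-1}B_1$ lies in $M_n(\R)$.

\smallskip
$(ii)\Rightarrow(i)$. Fractional decompositions of $H$ exist, so by Lemma
\ref{lem:positive} one of them, $A_0B_0^{-1}$, satisfies $(i)$. By the first
two implications it satisfies $(iv)$, so $A=A_0D$ and $B=B_0D$ with
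$D\in M_n(\R)$. Now $(ii)$ gives $D^{-1}\in M_n(\R)$, and by Lemma
\ref{lem:positive} we get $d(B)=d(B_0)-d(D^{-1})\leq d(B_0)$.

\smallskip
This proves (b), and the decomposition $A_0B_0^{-1}$ proves (a). The first
claim of (c) is $(iv)$ together with \eqref{eq:D}. The second is $(ii)$ applied
to $A_1B_1^{-1}$.
\end{proof}

\begin{corollary}[Bezout identity]\label{cor:bezout}
A fractional decomposition $AB^{-1}$ is minimal if and only if $CA+DB=I$ for
some $C,D\in M_n(\R)$.
\end{corollary}

\begin{proof}
The identity clearly implies $(iii)$. Conversely, let $N$ be the module of rows
of length $n$ over $\R$, modulo the submodule generated by the rows of $A$ and
$B$. The classes of the rows of $I$ form a solution of \eqref{eq:system} over
$N$. By $(iii)$ and Lemma \ref{lem:transfer} they vanish. So every row of $I$
is a left linear combination of the rows of $A$ and $B$.
\end{proof}

\begin{remark}
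The proofs make no use of the characteristic of $\K$. They apply unchanged to
an $m\times n$ matrix $H$, with $A$ of size $m\times n$.
\end{remark}

\section{Maximal isotropicity of $\mathcal L_{A,B}$}

Let $*$ be the formal adjoint of matrix operators. The fraction $AB^{-1}$ is
skewadjoint exactly when
\begin{equation}\label{eq:skew}
A^*B+B^*A=0 .
\end{equation}
Put $\mathcal L_{A,B}=\{BF\oplus AF\mid F\in\K^n\}\subset\K^n\oplus\K^n$. The
following theorem is the form in which maximal isotropicity is proved in
\cite{CDSK14}. The later proof in \cite{CDSK13} finds the same vector $F$ as
below, after using results of Stafford and Small to make the coefficients of
the Bezout identity regular. We use instead a block identity of the kind
familiar from coprime factorizations \cite[Chapter 6]{Kai80}.

\begin{theorem}[{\cite[Theorem 7.1]{CDSK14}}]\label{th:isotropic}
Let $AB^{-1}$ be a minimal fractional decomposition satisfying \eqref{eq:skew}.
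Then, for $P,Q\in\K^n$, we have $A^*P+B^*Q=0$ if and only if
$P\oplus Q\in\mathcal L_{A,B}$.
\end{theorem}

\begin{proof}
The ``if'' part is \eqref{eq:skew}. For the converse, take $C,D$ as in
Corollary \ref{cor:bezout}. The Bezout identity, its adjoint and
\eqref{eq:skew} give
\[
S\begin{pmatrix}B&C^*\\A&D^*\end{pmatrix}
=\begin{pmatrix}I&DC^*+CD^*\\0&I\end{pmatrix},
\qquad\text{where }
S=\begin{pmatrix}D&C\\A^*&B^*\end{pmatrix}.
\]
The right-hand side lies in $GL_{2n}(\R)$, so $S$ has a right inverse over
$\R$. This inverse is two-sided, because $\R$ is contained in a skewfield.
Hence $S$ is injective on $\K^n\oplus\K^n$. If $A^*P+B^*Q=0$, set $F=DP+CQ$.
Then $S$ maps both $P\oplus Q$ and $BF\oplus AF$ to $F\oplus0$, so they are
equal.
\end{proof}

\begin{remark}
Let $\int:\K\to\K/\partial\K$ be the quotient map, and equip $\K^n\oplus\K^n$
with the form
$(P_1\oplus Q_1\,|\,P_2\oplus Q_2)=\int(P_1\cdot Q_2+P_2\cdot Q_1)$.
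Integration by parts gives
\[
(P\oplus Q\,|\,BF\oplus AF)=\textstyle\int F\cdot(A^*P+B^*Q).
\]
Suppose that the form is not identically zero, that is, $\partial\K\neq\K$. If
$G\in\K^n$ is non-zero, then $F\cdot G$ takes all values in $\K$ as $F$ varies.
So the expression above vanishes for all $F$ only if $A^*P+B^*Q=0$. Theorem
\ref{th:isotropic} therefore says that $\mathcal L_{A,B}$ equals its orthogonal
complement, and in particular that it is maximal isotropic.
\end{remark}

\begin{thebibliography}{CDSK14}

\bibitem[Art57]{Art57}
E. Artin, \emph{Geometric algebra}, Interscience, New York, 1957.

\bibitem[CDSK12]{CDSK12}
S. Carpentier, A. De Sole, V.G. Kac,
\emph{Some algebraic properties of differential operators},
J. Math. Phys. \textbf{53} (2012), 063501.

\bibitem[CDSK13]{CDSK13}
S. Carpentier, A. De Sole, V.G. Kac,
\emph{Some remarks on non-commutative principal ideal rings},
C. R. Math. Acad. Sci. Paris \textbf{351} (2013), 5--8; arXiv:1305.0380.

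\bibitem[CDSK14]{CDSK14}
S. Carpentier, A. De Sole, V.G. Kac,
\emph{Rational matrix pseudodifferential operators},
Selecta Math. (N.S.) \textbf{20} (2014), 403--419; arXiv:1206.4165 (June 2012).

\bibitem[Die43]{Die43}
J. Dieudonn\'e, \emph{Les d\'eterminants sur un corps non commutatif},
Bull. Soc. Math. France \textbf{71} (1943), 27--45.

\bibitem[Fuh02]{Fuh02}
P.A. Fuhrmann, \emph{A study of behaviors},
Linear Algebra Appl. \textbf{351--352} (2002), 303--380.

\bibitem[IR90]{IR90}
K. Ireland, M. Rosen, \emph{A classical introduction to modern number theory},
2nd ed., Springer, New York, 1990.

\bibitem[Kai80]{Kai80}
T. Kailath, \emph{Linear systems}, Prentice-Hall, Englewood Cliffs, 1980.

\bibitem[MR01]{MR01}
J.C. McConnell, J.C. Robson, \emph{Noncommutative Noetherian rings},
Graduate Studies in Mathematics 30, Amer. Math. Soc., Providence, 2001.

\bibitem[Obe90]{Obe90}
U. Oberst, \emph{Multidimensional constant linear systems},
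Acta Appl. Math. \textbf{20} (1990), 1--175.

\bibitem[Ore33]{Ore33}
O. Ore, \emph{Theory of non-commutative polynomials},
Ann. of Math. \textbf{34} (1933), 480--508.

\end{thebibliography}

\end{document}
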